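\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Pb}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ed}{{\mathrm d}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Tw}{{\mathcal T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\bf Stable Stochastic Differential Equations as Towers:\\ Random Sinks and the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a nondegenerate Stochastic Differential Equation (SDE) on a closed manifold has a negative top Lyapunov exponent, solutions driven by the same noise collapse onto finitely many random sinks. We show that the number of sinks divides the Euler characteristic of the manifold. We derive this from a structure theorem: every such SDE is canonically a finite tower of finite coverings and of fibre bundles whose fibres synchronize, and the number of sinks is the product of the degrees of the coverings. For SDEs this extends Antonov's theorem from the circle to all dimensions. We show that every tower occurs, which determines the possible numbers of sinks on each manifold. In particular local stability forces global synchronization on the real and complex projective planes, and on the $2$-sphere the only alternative is an antipodal symmetry.
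\end{abstract}

\medskip

AMS classification codes: 58J65, 60H10, 37H15, 37H30, 93B05, 58A20

\section{Introduction}

Armstrong and Brigo \cite{AB} describe an SDE on a manifold as a field of $2$-jets, just as an ordinary differential equation is a field of $1$-jets, and they propose this picture as a tool for the qualitative study of SDEs. The first qualitative question about a differential equation is where its trajectories end up. For an SDE one drives all initial points with the same noise. Le Jan \cite{LeJan} proved that, if the top Lyapunov exponent is negative, the solutions collapse onto a finite number $N$ of randomly moving points. We call these the \emph{sinks}. We will determine which values $N$ can take and what causes it to exceed one.

Conditions for $N=1$, known as synchronization by noise, have been given many times. One approach is to assume that any two points can be steered towards each other (see \cite{Bax,Newman,FGS,BM}). Another is to treat flows with enough symmetry for the motion of two points to be computed (see \cite{DLJ,CGS,ES}). A third is to use the cyclic order of the circle. There Antonov's theorem \cite{Antonov} (see also \cite{KN,Malicet}) explains $N$ completely: under minimality assumptions, a system with $N$ sinks is the lift of a synchronizing system through an $N$-sheeted covering. In higher dimensions we know of no earlier description of the case $N>1$, and of no topological restriction on $N$. Elworthy and Rosenberg \cite{ER} obtained topological restrictions of a different kind from the much stronger assumption of moment stability.

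Our main result holds for every hypoelliptic, irreducible SDE with negative top exponent on a closed manifold $M$. It decomposes the SDE into finite coverings and synchronizing fibre bundles, and it implies that
\[
N\ \text{ divides }\ \chi(M).
\]
There is no such constraint without noise, since a gradient vector field on the $2$-sphere can have any positive number of sinks.

In Section \ref{sec:sinks} we introduce sinks through an example and state the structure theorem and its converse. In Section \ref{sec:topology} we derive their consequences. We will see that the literal extension of Antonov's theorem is false on the torus, so the fibre bundles cannot be omitted.

In Section \ref{sec:controls} we show that structures preserved by a nondegenerate SDE are automatically smooth. The tools are classical theorems of Stroock--Varadhan, Krener and Bony. The principle that a smoothly homogeneous closed set is a submanifold appears in \cite{RSS}.

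In Section \ref{sec:apart} we study sets of points that can never be brought together. The use of such sets, and of the quotient by pairs that always synchronize, parallels work on the road colouring problem \cite{CKK}. Our tower is a smooth counterpart of the proximal--isometric towers of topological dynamics \cite{EGS}. In that theory one must in general enlarge the space to obtain a tower. Here the tower consists of $M$ itself and of smooth quotients of $M$, which is why it constrains the topology.

In Section \ref{sec:walls} we prove the structure theorem by studying the boundaries between the basins of the sinks. We assume no regularity of these boundaries. Appendix \ref{app:stability} contains the standard probabilistic estimates that we need, and Appendix \ref{app:converse} proves the converse theorem.

The results have two immediate uses. Firstly they reduce global synchronization to the sign of a Lyapunov exponent and the absence of one kind of smooth reduction of the equation. Secondly they show that this can often be decided from the diffusion operator, or even from the manifold, without examining the motion of two points.

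\section{SDEs and their random sinks}
\label{sec:sinks}

\subsection{A family of SDEs on the circle}

For a positive integer $k$ consider the field of $2$-jets on $\R/2\pi\mathbb Z$ given by
\[
\gamma_\theta(u^1,u^2)=\theta+u^1\cos k\theta+u^2\sin k\theta .
\]
It defines the SDE $\ed\theta_t=\cos k\theta_t\,\ed W^1_t+\sin k\theta_t\,\ed W^2_t$. Each solution is a Brownian motion, whatever the value of $k$. The derivative of the solution with respect to its initial point has the form $\exp(kB_t-k^2t/2)$ for a Brownian motion $B$, so nearby solutions tend to converge.

When $k=1$ the difference $\rho_t\in[0,2\pi]$ of two solutions is a bounded martingale with $\ed[\rho]_t=4\sin^2(\rho_t/2)\,\ed t$. It tends to $0$ or $2\pi$, and there is one sink. For general $k$ the angle $k\theta_t$ solves the equation for $k=1$ with the noise multiplied by $k$. Hence there are $k$ equally spaced sinks.

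Thus the number of sinks is not determined by the law of a single solution, and it can be increased by lifting through a covering. We will show that coverings are the only source of extra sinks, although they may be hidden in a quotient of the manifold.

\subsection{Stable SDEs and factor maps}

Throughout, SDEs have smooth coefficients and live on closed connected manifolds. Distances are measured with an auxiliary Riemannian metric, which we lift when we pass to a covering.

Following \cite{AB}, an SDE on $M$ is a field of $2$-jets of maps $\gamma_x:\R^d\to M$ with $\gamma_x(0)=x$. Its diffusion operator is ${\cal L}f(x)=\frac12\Delta(f\circ\gamma_x)(0)$. Put $V_\alpha(x)=\partial_\alpha\gamma_x(0)$ for $1\le\alpha\le d$ and $V_0={\cal L}-\frac12\sum_{\alpha\ge1}V_\alpha^2$. These are vector fields, and the Stratonovich form of the SDE is
\begin{equation}\label{eq:sde}
\ed X_t=V_0(X_t)\,\ed t+\sum_{\alpha=1}^dV_\alpha(X_t)\circ\ed W^\alpha_t .
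\end{equation}
Every equation \eqref{eq:sde} arises in this way. Two fields of jets are \emph{weakly equivalent} if they have the same $\cal L$, and \emph{strongly equivalent} if they have the same $V_0,\dots,V_d$. We write $\varphi_t$ for the stochastic flow of diffeomorphisms solving \eqref{eq:sde}.

\begin{definition}{\bf (Stable SDEs).}
The SDE is \emph{nondegenerate} if
\begin{enumerate}[(H1)]
\item $V_0,\dots,V_d$ and their iterated brackets span every tangent space;
\item from every initial point the solution enters every nonempty open set with positive probability.
\end{enumerate}
It then has a unique stationary probability measure $\nu$ (Appendix \ref{app:stability}). It is \emph{stable} if it is nondegenerate and its top Lyapunov exponent
\[
\lambda=\lim_{t\to\infty}\frac1t\int_M\E\log\|D\varphi_t(x)\|\,\nu(\ed x)
\]
is negative. The SDE on a single point counts as stable.
\end{definition}

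Every elliptic SDE is nondegenerate. So is every SDE for which $V_1,\dots,V_d$ alone satisfy H\"ormander's bracket condition.

It\^o's lemma says that jets transform by composition \cite{AB}. This tells us what it means for one SDE to be a quotient of another.

\begin{definition}{\bf (Factor maps).}
Given SDEs $\gamma$ on $M$ and $\gamma^B$ on $B$, a \emph{factor map} is a smooth surjection $q:M\to B$ such that $q\circ\gamma_x$ is strongly equivalent to $\gamma^B_{q(x)}$ for all $x$. In other words $Dq\,V_\alpha=V^B_\alpha\circ q$ for $0\le\alpha\le d$.
\end{definition}

A factor map intertwines the two flows. If $M$ carries a stable SDE then $q$ is a fibre bundle and the SDE on $B$ is stable (Lemma \ref{lem:factors}).

\begin{definition}{\bf (The number of sinks).}
For a given realization of the noise, $x$ and $y$ \emph{synchronize} if $\dist(\varphi_tx,\varphi_ty)\to0$ as $t\to\infty$. The \emph{number of sinks} $N(M)$ of a stable SDE is the largest size of a set of points such that, with positive probability, no two of them synchronize. For a factor map $q$ we define $N(q)$ in the same way, using sets contained in one fibre. We call the SDE \emph{synchronizing} if $N(M)=1$, and we call $q$ a \emph{synchronizing bundle} if $N(q)=1$.
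\end{definition}

We will see that these numbers are finite. In Appendix \ref{app:stability} we check that $N(M)$ is the number of atoms in Le Jan's theorem.

\subsection{The structure theorem}

\begin{theorem}\label{th:main}{\bf Stable SDEs as towers.}
Every stable SDE on $M$ has a canonical sequence of factor maps
\[
M=M_0\xrightarrow{\,p_1\,}M_0'\xrightarrow{\,q_1\,}M_1\xrightarrow{\,p_2\,}\cdots\xrightarrow{\,p_l\,}M_{l-1}'\xrightarrow{\,q_l\,}M_l=\{\mathrm{point}\}
\]
in which each $p_i$ is a finite covering, possibly of degree one, and each $q_i$ is a synchronizing bundle whose fibre $F_i$ is connected and of positive dimension. Moreover
\begin{equation}\label{eq:count}
N(M)=\prod_{i=1}^l\deg p_i,\qquad \chi(M)=N(M)\prod_{i=1}^l\chi(F_i).
\end{equation}
In particular the number of sinks divides the Euler characteristic.
\end{theorem}

The proof occupies Sections \ref{sec:controls}--\ref{sec:walls}. There are no further restrictions on $N(M)$. To state this, call a sequence of maps between closed connected manifolds, leading from $M$ to a point, a \emph{tower} if each map is a finite covering or a smooth fibre bundle with connected fibre. Its \emph{degree} is the product of the degrees of the coverings.

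\begin{theorem}\label{th:converse}{\bf Every tower occurs.}
For every tower of degree $D$ on $M$ there is a stable elliptic SDE on $M$ with exactly $D$ sinks, for which all maps of the tower are factor maps. Hence the possible numbers of sinks of stable SDEs on $M$ are exactly the degrees of the towers on $M$.
\end{theorem}

The proof is given in Appendix \ref{app:converse}.

\section{Sinks, topology and weak equivalence}
\label{sec:topology}

\begin{corollary}\label{cor:criterion}
A stable SDE fails to be synchronizing if and only if it has a factor map with disconnected fibres.
\end{corollary}
\begin{proof}
If $N(M)>1$ then some $p_i$ has degree greater than one, and the composition $M\to M'_{i-1}$ has disconnected fibres. Conversely, points in different components of a fibre remain in different components of a fibre. By compactness they stay a positive distance from each other.
\end{proof}

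\begin{corollary}\label{cor:top}
Consider a stable SDE on $M$.
\begin{enumerate}[(i)]
\item If $M$ is $\R P^{2n}$ or $\mathbb CP^2$ then the SDE is synchronizing.
\item If $M=S^{2n}$ then there are at most two sinks.
\item If $M$ is the circle, or a surface with $\chi(M)\neq0$, then the SDE is the lift of a synchronizing SDE through a covering of degree $N(M)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\chi(\R P^{2n})=1$ and $\chi(S^{2n})=2$. The manifold $\mathbb CP^2$ is simply connected and all its self-maps have fixed points, so $\deg p_1=1$. Then $M_1$ is simply connected, has dimension at most three, and has Euler characteristic dividing $3$. Hence it is a point. In (iii) also $M_1$ is a point, because a surface that fibres over the circle has $\chi=0$.
\end{proof}

For example a stable SDE on $S^2$ either is synchronizing or, after a change of coordinates, commutes with the antipodal map. The condition on $\chi$ in (iii) is needed.

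\begin{example}\label{ex:torus}
There is a stable elliptic SDE on the $2$-torus which has two sinks but is not a lift through any covering of degree greater than one. It is constructed in Appendix \ref{app:converse}.
\end{example}

\begin{example}
Consider $\ed X_t=b(X_t)\,\ed t+\sigma\,\ed W_t$ on the torus $\mathbb T^n$, with $\sigma>0$ and $\lambda<0$. The fibres of a factor map are permuted by all translations, so they are the cosets of a closed subgroup. By Corollary \ref{cor:criterion}, synchronization fails exactly when there is a disconnected closed subgroup $H$ such that $b(x+h)-b(x)$ is tangent to $H$ for all $x\in\mathbb T^n$ and $h\in H$.
\end{example}

If $q$ is a factor map then ${\cal L}(f\circ q)=({\cal L}^Bf)\circ q$. This involves only the weak equivalence class of the SDE, so Corollary \ref{cor:criterion} gives a criterion in terms of the law of one solution.

\begin{corollary}
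Suppose that there is no fibre bundle $q:M\to B$ with disconnected fibres such that $\cal L$ preserves the space of functions of the form $f\circ q$. Then every stable SDE with diffusion operator $\cal L$ is synchronizing.
\end{corollary}

Similarly, for Brownian motion the covering in Corollary \ref{cor:top}(iii) must be Riemannian. On a surface of genus $2$, such as the one drawn in \cite{AB}, a stable SDE for Brownian motion therefore has one sink or two. It can have two only if the surface has an isometric involution without fixed points.

\section{Controls and invariant structures}
\label{sec:controls}

In this section the SDE on $M$ is nondegenerate.

\subsection{Steering}

A \emph{control} is a finite, possibly empty, sequence of durations $\tau_i>0$ and vectors $u_i\in\R^d$. It acts on $M$ as the diffeomorphism $g$ obtained by following the vector fields $V_0+\sum_\alpha u_i^\alpha V_\alpha$ in turn for the times $\tau_i$. We write $g_\tau$ when we vary the durations. A control also acts on products, covers and factors of $M$, and on tangent vectors through its derivative $g_*$.

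A set $A$ is \emph{invariant} if $gA\subseteq A$ for every control $g$. Because of the drift we cannot assume that $g^{-1}A\subseteq A$.

The support theorem \cite{SV} states that the support of the law of a solution on $[0,T]$, in the uniform topology, is the closure of the set of controlled trajectories with the same initial point. We apply it to the motion of finitely many points. In particular a solution starting in a closed invariant set almost surely stays there, and (H2) says that every orbit $\{gx\}$ is dense.

We call $g$ \emph{regular at $x$} if $\tau\mapsto g_\tau x$ is a submersion at the durations of $g$. This is an open condition on $(\tau,x)$. If it holds, the implicit function theorem lets us adjust the durations to obtain controls $g_{x',y'}$, depending smoothly on $(x',y')$ near $(x,gx)$, with
\begin{equation}\label{eq:steer}
g_{x',y'}\,x'=y',\qquad g_{x,gx}=g .
\end{equation}

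\begin{lemma}\label{lem:steer}
\begin{enumerate}[(i)]
\item For all $x,y\in M$ there is a control $g$, regular at $x$, with $gx=y$.
\item For any finite set there is a control that is regular at all of its points.
\item For fixed $y$ there is a constant $C$ such that every $x$ is sent to $y$ by a control with $\|Dg\|_\infty\le C$ and $\|Dg^{-1}\|_\infty\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Krener's construction \cite{Krener} shows, using only (H1), that at each point some control is regular. Applied to the reversed vector fields, it shows that the set of points that can be sent to $y$ has nonempty interior. If $g$ is regular at $x$ and $h$ is any control, then $hg$ is regular at $x$ and $gh$ is regular at $h^{-1}x$. For (i), apply a control regular at $x$, use (H2) to enter the interior just described, and then go to $y$. For (ii), treat the points one after another. Part (iii) follows from (i), \eqref{eq:steer} and compactness.
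\end{proof}

\begin{lemma}\label{lem:factors}
Suppose that the SDE on $M$ is stable. Then every factor map $q:M\to B$ is a fibre bundle, and the SDE on $B$ is stable. The lift of the SDE to a connected finite cover of $M$ is also stable.
\end{lemma}
\begin{proof}
The map $q$ commutes with controls, so it has constant rank by Lemma \ref{lem:steer}. Being surjective it is a submersion, and being proper it is a fibre bundle. Conditions (H1) and (H2) pass to $B$, and $\|D\varphi^B_t(qx)\|\le C\|D\varphi_t(x)\|$.

On a finite cover (H1) holds. Suppose that $g\hat x=\hat y$, and choose $h$ sending the projection of $\hat y$ to that of $\hat x$. Then $hg$ permutes the finite fibre containing $\hat x$, so some positive power of it fixes $\hat x$. Thus $\hat y$ can be sent back to $\hat x$, and the orbits partition the cover. Each orbit has an interior point by (H1). Controls carry this point to every other point of the orbit, so the orbit is open. By connectedness there is only one orbit, which gives (H2). The Lyapunov exponent is unchanged.
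\end{proof}

\subsection{Invariant structures are smooth}

\begin{lemma}\label{lem:smooth}
\begin{enumerate}[(i)]
\item Let $E(x)\subseteq T_xM$ be subspaces with $g_*E(x)\subseteq E(gx)$ for all $g$ and $x$. Then equality holds and $E$ is a smooth distribution. Its sections and their iterated brackets span the tangent bundle of a foliation which is invariant, meaning that controls map leaves onto leaves.
\item Let $Y$ be a closed manifold with an SDE and let $p:Y\to M$ be a smooth map commuting with controls. Suppose that a nonempty invariant set $A\subseteq Y$ meets every fibre of $p$ in a finite set. Then $A$ is a compact submanifold, the vector fields of the SDE are tangent to it, and $p:A\to M$ is a finite covering.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $\dim E(x)$ cannot decrease under a control, so it is constant by Lemma \ref{lem:steer}. Take $g$ regular at $x$ with $gx=x$. Then $E(x')=(g_{x',x})_*^{-1}E(x)$ is smooth in $x'$. The subspaces spanned by iterated brackets are preserved by controls too, so they have constant dimension and Frobenius' theorem applies.

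In (ii), $g$ maps the fibre $A_x$ injectively into $A_{gx}$. So all fibres have the same size and these maps are bijections. The formula $A_{x'}=g_{x',x}^{-1}A_x$ exhibits $A$ locally as a disjoint union of smooth sections. Tangency follows from invariance.
\end{proof}

We call the foliation in (i) the foliation \emph{generated} by $E$. A \emph{plaque} of a foliation is a connected piece of a leaf cut out by a foliation chart.

We say that a vector $v$ is \emph{tangent} to a set $Z$ at $z\in Z$ if, in a chart, $v=\lim(z_n-z)/\epsilon_n$ with $z_n\in Z$ and $\epsilon_n\downarrow0$. If both $v$ and $-v$ are tangent then $v$ is orthogonal to every exterior normal of $Z$ at $z$. The following is therefore a special case of Bony's invariance theorem \cite[Section 2]{Bony}.

\begin{lemma}\label{lem:bony}
Let $Z$ be a relatively closed subset of an open set $\Omega$ and let $E$ be a smooth distribution on $\Omega$. Suppose that at each $z\in Z$ the space $E(z)$ is spanned by vectors $v$ for which both $v$ and $-v$ are tangent to $Z$. Then $Z$ is preserved by the local flows of the sections of $E$ and of their iterated brackets.
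\end{lemma}

\begin{lemma}\label{lem:quotient}
The classes of any closed invariant equivalence relation $R\subseteq M\times M$ are the fibres of a factor map $M\to M/R$.
\end{lemma}
\begin{proof}
Let $E(x)$ be the span of the vectors $v$ such that $\pm v$ are tangent at $x$ to the class $[x]$. Since $g[x]\subseteq[gx]$, Lemma \ref{lem:smooth} applies. By Lemma \ref{lem:bony} each class is a union of leaves of the foliation $\F$ generated by $E$. It follows that $T\F=E$.

We claim that each $x$ has a foliation chart in which related points lie on the same plaque. If not, by sliding along plaques we find related points $x_n\neq y_n$ on a transversal through $x$, both tending to $x$. Put $\epsilon_n=|y_n-x_n|$. We may assume that $(y_n-x_n)/\epsilon_n\to v$, and then $v\notin E(x)$. Take $g$ regular at $x$ with $gx=x$. The points $g_{x_n,x}\,y_n$ belong to $[x]$ and
\[
(g_{x_n,x}\,y_n-x)/\epsilon_n\to g_*v .
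\]
Exchanging $x_n$ and $y_n$ shows that $-g_*v$ is tangent to $[x]$ as well. So $g_*v\in E(x)=g_*E(x)$, a contradiction.

Each class is therefore a compact submanifold made of finitely many leaves. The number of leaves cannot decrease under a control, so it is constant and $g[x]=[gx]$. Hence near $\{x\}\times M$
\[
R=\{(x',\,g_{x',x}^{-1}y):y\in[x]\}.
\]
Thus $R$ is a closed submanifold whose first projection is a submersion. By Godement's criterion \cite[5.9.5]{Bourbaki}, $M/R$ is a manifold and the quotient map is a submersion. The forward flows of the fields $V_0+\sum u^\alpha V_\alpha$ descend to $M/R$, so the fields do too.
\end{proof}

\section{Points that never meet}
\label{sec:apart}

From now on the SDE on $M$ is stable. We use the sign of $\lambda$ only through the following well-known estimate, which is proved in Appendix \ref{app:stability}.

\begin{lemma}\label{lem:local}
For each $\epsilon>0$ there is $\delta(\epsilon)>0$ such that for every $x\in M$, with probability at least $1-\epsilon$, the diameter of $\varphi_t(B(x,\delta(\epsilon)))$ never exceeds $\epsilon$ and tends to $0$.
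\end{lemma}

\subsection{Cliques and twins}

We say that $x$ and $y$ are \emph{apart} if $\inf_g\dist(gx,gy)>0$. A \emph{clique} is a set or tuple of points which are pairwise apart. Put $\delta_0=\delta(\frac12)$. By Lemma \ref{lem:local} and the support theorem, points at distance less than $\delta_0$ are not apart. Hence $x$ and $y$ are apart if and only if $\dist(gx,gy)\ge\delta_0$ for every $g$. The set of such pairs is closed and invariant, and the size of a clique is bounded.

\begin{lemma}\label{lem:cliques}
Let $q:M\to B$ and $q':B\to B'$ be factor maps.
\begin{enumerate}[(i)]
\item In each fibre of $q$ the largest clique has $N(q)$ points.
\item $N(q'\circ q)=N(q)N(q')$.
\item If $q$ is a covering then $N(q)=\deg q$. In general $q$ is a factor map with connected fibres followed by a covering factor map.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:steer} the size $n$ of the largest clique is the same in all fibres. Almost surely no two points of a clique synchronize, so $N(q)\ge n$. Let $Y$ be the compact invariant set of $(n+1)$-tuples contained in a fibre, and let $h(y)$ be the probability that two entries of $y$ synchronize. Let $U$ be the open set of tuples with two entries closer than $\delta_0$. Then $h(y)\ge\frac12\Pb(\varphi_ty\in U)$ for all $t$. The right hand side is lower semicontinuous in $y$. It is positive for some $t$, because $y$ is not a clique. By compactness $\inf_Yh>0$. The martingale $h(\varphi_ty)$ converges to the indicator of the event that two entries synchronize, so $h=1$. Thus $N(q)=n$.

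(ii) Take a largest clique in a fibre of $q'$ and a largest clique in the fibre of $q$ over each of its points. Together these form a clique of size $N(q)N(q')$. Conversely let $k$ be a clique in a fibre of $q'\circ q$. Almost surely the images of its points in $B$ fall into at most $N(q')$ synchronization classes. A limit point of $\varphi_tk$ is then a clique of the same size contained in at most $N(q')$ fibres of $q$.

(iii) The fibres of a finite covering are cliques. For the last statement apply Lemma \ref{lem:quotient} to the relation of lying in the same component of a fibre.
\end{proof}

We call $x$ and $y$ \emph{twins} if $(x,y)$ belongs to an invariant subset of $M\times M$ whose fibres over the first factor are finite. We call the SDE \emph{reduced} if no two distinct points are twins.

\begin{lemma}\label{lem:twins}
The set $\Tw$ of pairs of twins is a closed invariant equivalence relation with finite classes. If $p$ is a covering factor map, two points are twins if and only if their images under $p$ are twins. In particular $M\to M/\Tw$ is a finite covering and the SDE on $M/\Tw$ is reduced.
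\end{lemma}
\begin{proof}
Let $A\subseteq M\times M$ be nonempty and invariant, with finite fibres $A_x$. By Lemma \ref{lem:smooth} it is an embedded finite cover of $M$, so distinct points of a fibre are uniformly separated. Hence $A_x$ is a clique and has at most $N(M)$ points. This bound applies to finite unions of such sets, and so to their total union $\Tw$. By Lemma \ref{lem:smooth} again, $\Tw$ is compact and its fibres all have the same size.

The diagonal and the composite relation $\Tw\circ\Tw$ are invariant with finite fibres, so $\Tw$ is reflexive and transitive. If $y\in\Tw_x$ then $\Tw_y\subseteq\Tw_x$. These sets have equal size, so $x\in\Tw_y$. Finally, images and preimages under $p\times p$ preserve both invariance and finiteness of fibres.
\end{proof}

\subsection{From foliations to factor maps}

The leaves of an invariant foliation need not be closed. The next lemma extracts a factor map from it all the same. We write $\dist_\F$ for distance measured along leaves, which is infinite for points on different leaves.

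\begin{lemma}\label{lem:bounded}
If $\F$ is an invariant foliation then
\[
R_\F=\Big\{(x,y):\ \sup_g\dist_\F(gx,gy)<\infty\Big\}
\]
is a closed invariant equivalence relation.
\end{lemma}
\begin{proof}
Only closedness needs proof. By compactness there is $r\in(0,1)$ such that $\dist_\F\le2\dist$ whenever $\dist_\F\le4r$. Hence
\begin{equation}\label{eq:gap}
\dist(x,y)<r\quad\Longrightarrow\quad\dist_\F(x,y)\notin[2r,4r].
\end{equation}
Also, for every $L$ there is $\eta>0$ such that
\begin{equation}\label{eq:eta}
\dist_\F(x,y)\le L\ \text{ and }\ \dist(x,y)<\eta\quad\Longrightarrow\quad\dist_\F(x,y)<2r .
\end{equation}
Indeed, a closed ball in the leaf through a fixed point $x_0$ is compact, so its inclusion in $M$ is a homeomorphism onto its image. This proves \eqref{eq:eta} for $x=x_0$, with any positive constants in place of $L$ and $2r$. Lemma \ref{lem:steer}(iii) transfers it to all $x$.

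Suppose that $(x,y)\in R_\F$, with supremum $L$, and that $\dist(x,y)<\delta(r/2)$. By Lemma \ref{lem:local} and the support theorem there is a control along which the distance between the two points stays below $r$ and ends below $\eta$. By \eqref{eq:eta} their distance along the leaf ends below $2r$. It varies continuously along the control, so \eqref{eq:gap} shows that $\dist_\F(x,y)<2r$.

Cover $M$ by finitely many sets of diameter less than $\delta(r/2)$. The class of $x_0$ lies in one leaf, and meets each of these sets in a set of $\dist_\F$-diameter at most $2r$. So it has finite $\dist_\F$-diameter. By Lemma \ref{lem:steer}(iii) the $\dist_\F$-diameters of all classes are bounded by one constant $L_0$. Hence
\[
R_\F=\bigcap_g\{(x,y):\dist_\F(gx,gy)\le L_0\}.
\]
This is closed, since $\{\dist_\F\le L_0\}$ is the image of a compact disc bundle in $T\F$ under the exponential map of the leaves.
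\end{proof}

\section{The boundaries between basins}
\label{sec:walls}

The heart of Theorem \ref{th:main} is the following statement.

\begin{proposition}\label{prop:key}
A reduced stable SDE on a manifold of positive dimension has two distinct points that synchronize almost surely.
\end{proposition}

The idea is that a largest clique has one point in each basin. If we move the clique so that one point crosses into another basin, a second point must cross at the same moment. So if the first point can move while the second is held fixed, it moves along the boundary. We will show that these motions are confined to the leaves of an invariant foliation of small dimension. Either this foliation gives a smaller factor map, or the two points are twins.

\begin{proof}
Let $M_*$ be the given manifold. Consider all connected finite covers $M$ of $M_*$ and all factor maps $q:M\to B$ whose fibres have dimension $m>0$. The map from $M_*$ to a point is one of these. Choose one with $m$ as small as possible and then with $N=N(q)$ as small as possible. By Lemma \ref{lem:cliques} the fibres of $q$ are connected.

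If $N=1$, any two points of a fibre synchronize almost surely. Two distinct nearby points of a fibre have distinct images in $M_*$, and we are done. We suppose that $N\ge2$ and derive a contradiction.

\medskip\noindent{\bf Step 1: the basins.}
Fix a fibre $F$ of $q$ and a countable dense set $Q\subseteq F$ containing a clique of size $N$. Almost surely the following hold.
\begin{itemize}
\item Every point of $Q$ has a neighbourhood whose points all synchronize. This follows from Lemma \ref{lem:local}.
\item Among any $N+1$ points of $Q$, two synchronize.
\item No pair of points which are apart synchronizes. Indeed a countable dense set of such pairs stays at distance at least $\delta_0$, and $\varphi_t$ is continuous.
\end{itemize}
Fix one realization of the noise with these properties. Exactly $N$ synchronization classes meet $Q$. Let $U_1,\dots,U_N$ be the interiors in $F$ of their intersections with $F$. These are disjoint and nonempty, their union is dense in $F$, and none contains two points which are apart.

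Let $O_a\supseteq U_a$ be the interior in $F$ of the closure of $U_a$. The sets $O_a$ are also disjoint. Put
\[
Z=F\setminus(O_1\cup\dots\cup O_N).
\]
This set is closed and nowhere dense in $F$. It is nonempty because $F$ is connected and $N\ge2$.

\medskip\noindent{\bf Step 2: two points cross the boundary together.}
The ordered cliques $k=(k_1,\dots,k_N)$ contained in some fibre of $q$ form a nonempty compact invariant subset of $M^N$. Let $\K$ be a minimal nonempty closed invariant subset of it. Every nonempty invariant subset of $\K$ is then dense in $\K$. Put
\[
\K^\circ=\{gk:\ k\in\K,\ g\text{ regular at each of }k_1,\dots,k_N\}.
\]
By Lemma \ref{lem:steer} this set is nonempty and invariant, and $k\mapsto k_1$ maps it onto $M$.

Write $S(k)=\{i:k_i\in Z\}$. Among the points of $\K^\circ$ for which $S$ is nonempty, choose one, $k^*$, for which it has the fewest elements. Write $k^*=g^*k^0$, where $k^0\in\K$ and $g^*$ is regular at every entry of $k^0$.

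We claim that $S(k^*)$ has at least two elements. Suppose instead that $S(k^*)=\{i\}$, so that $k_j^*\in O_{a(j)}$ for $j\ne i$. Let $\Theta$ be the set of durations $\tau$, close to those of $g^*$, for which $g^*_\tau k^0$ lies in $F^N$. For each $j$ the set $\Theta$ is the preimage of $F$ under the submersion $\tau\mapsto g^*_\tau k^0_j$. So $\Theta$ is a manifold and each of these maps restricts to an open map $\Theta\to F$. Hence for a dense set of $\tau\in\Theta$ every entry of $g^*_\tau k^0$ lies in $U_1\cup\dots\cup U_N$.

For such $\tau$ and $j\ne i$, the $j$-th entry lies in $O_{a(j)}$ and therefore in $U_{a(j)}$. The entries are apart, so the indices $a(j)$ are distinct and the $i$-th entry lies in $U_a$, where $a$ is the one remaining index. Thus $U_a$ is dense in a neighbourhood of $k_i^*$ in $F$. This says that $k_i^*\in O_a$, a contradiction.

Renumber the entries so that $1,2\in S(k^*)$. Since $Z$ is closed, $S(k)\subseteq S(k^*)$ for all $k$ in a neighbourhood $\mathcal W$ of $k^*$ in $\K$. If also $k\in\K^\circ$ then $S(k)$ is empty or equal to $S(k^*)$. Therefore
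\begin{equation}\label{eq:wall}
k_1\in Z\iff k_2\in Z\qquad\text{for all }k\in\mathcal W\cap\K^\circ .
\end{equation}

\medskip\noindent{\bf Step 3: a foliation along the boundary.}
Call a triple $(\hat M,\pi,\F)$ \emph{admissible} if
\begin{itemize}
\item $\hat M$ is a connected finite cover of $M$;
\item $\pi:\K\to\hat M$ is a continuous lift of $k\mapsto k_1$ commuting with controls;
\item $\F$ is an invariant foliation of $\hat M$, and the preimage $\hat Z$ of $Z$ is a union of plaques in some foliation chart around $\pi k^*$.
\end{itemize}
The manifold $M$ with its foliation by points gives an admissible triple. Since $\hat Z$ contains $\pi k^*$ and is nowhere dense in an $m$-dimensional submanifold, every admissible triple has $\dim\F<m$. Fix one with $\dim\F$ as large as possible. In Steps 4 and 5 we prove the following.
\begin{quote}
$(\ast)$ Every $k\in\K$ has a neighbourhood such that, if $k'$ and $k''$ belong to it and $k'_2=k''_2$, then $\pi k'$ and $\pi k''$ lie on the same plaque of a foliation chart around $\pi k$.
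\end{quote}

\medskip\noindent{\bf Step 4: the directions in which the first point can move.}
For $k\in\K$ let $P$ be a submersion, defined near $\pi k$, whose level sets are plaques. Let $C(k)$ be the set of $v\in T_{\pi k}\hat M$ such that
\begin{equation}\label{eq:cone}
DP\,v=\lim_{n\to\infty}\frac{P(\pi k''_n)-P(\pi k'_n)}{\epsilon_n}
\end{equation}
for some $\epsilon_n\downarrow0$ and some sequences $k'_n,k''_n\to k$ in $\K$, where $k'_n$ and $k''_n$ have the same second entry. Here the subscript $n$ indexes a sequence of tuples. The set $C(k)$ does not depend on $P$, it contains the tangent space of $\F$, and $C(k)=-C(k)$.

Suppose that $h_n$ are controls obtained by varying the durations of a control $h$, and that $h_n\to h$. They preserve $\F$, and the maps that they induce on local spaces of plaques converge in $C^1$. Consequently
\begin{equation}\label{eq:transport}
\text{\eqref{eq:cone} holds at $hk$ for $h_*v$, with the sequences $h_nk'_n$ and $h_nk''_n$.}
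\end{equation}
In particular $h_*C(k)\subseteq C(hk)$. Define
\[
J(k)=\bigcap_{\mathcal U}\ \spn\bigcup\{C(k'):\ k'\in\mathcal U,\ \pi k'=\pi k\},
\]
where $\mathcal U$ runs over the open neighbourhoods of $k$. Then $h_*J(k)\subseteq J(hk)$. The intersection is attained for small $\mathcal U$, so
\begin{equation}\label{eq:usc}
J(k')\subseteq J(k)\qquad\text{if $k'$ is near $k$ and $\pi k'=\pi k$.}
\end{equation}
Let $r=\max_k\dim J(k)$. If $(\ast)$ fails at $k$, we can take $\epsilon_n$ in \eqref{eq:cone} to be the length of a nonzero numerator and pass to a subsequence. This gives a vector of $C(k)$ not tangent to $\F$. It is therefore enough to show that $r=\dim\F$.

The set $\K_r=\{k:\dim J(k)=r\}$ is invariant, hence dense. Given $k\in\K$, take $g$ regular at $\pi k$ and put $y=g\pi k$. For $k'\in\K_r$ near $k$, the control $h=g_{\pi k',y}$ sends $k'$ to a point near $gk$ in the same fibre of $\pi$. By \eqref{eq:usc},
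\[
h_*J(k')\subseteq J(hk')\subseteq J(gk),
\]
and equality holds because $r$ is maximal. Thus $J(k')=E_k(\pi k')$, where
\[
E_k(x')=(g_{x',y})_*^{-1}J(gk)
\]
is a smooth distribution of rank $r$ near $\pi k$.

It follows that the restriction of $J$ to $\K_r$ extends to a continuous map $\tilde\pi$ from $\K$ to the bundle of $r$-planes in $T\hat M$, with $\tilde\pi=E_k\circ\pi$ near $k$. This map commutes with controls. It is locally constant on the compact fibres of $\pi$, so its image $\tilde M$ has finite fibres over $\hat M$. By Lemma \ref{lem:smooth}(ii), $\tilde M$ is a finite cover of $\hat M$. It is connected, because its components are invariant and $\K$ is minimal.

A point of $\tilde M$ is an $r$-plane tangent to $\hat M$, which we may lift to a plane tangent to $\tilde M$ at that point. This defines a distribution $\tilde E$ of rank $r$ on $\tilde M$, preserved by controls. Let $\tilde\F$ be the foliation that it generates.

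\medskip\noindent{\bf Step 5: the triple $(\tilde M,\tilde\pi,\tilde\F)$ is admissible.}
Identify a neighbourhood of $\tilde\pi k^*$ with a foliation chart $\Omega_0$ around $\pi k^*$ in which $\hat Z$ is a union of plaques of $\F$. Shrink $\mathcal W$ so that $\tilde\pi(\mathcal W)\subseteq\Omega_0$. The control $g^*$ of Step 2 is regular at $\pi k^0$, so we may use \eqref{eq:steer} on $\hat M$. Regularity is an open condition. We can therefore choose open neighbourhoods $\mathcal V$ of $k^0$ in $\K$ and $\Omega\subseteq\Omega_0$ of $\pi k^*$ such that
\begin{equation}\label{eq:inW}
g^*_{\pi k,z}\,k'\in\mathcal W\cap\K^\circ\qquad\text{for all }k,k'\in\mathcal V,\ z\in\Omega .
\end{equation}

Let $z\in\hat Z\cap\Omega$. Choose $k\in\mathcal V\cap\K_r$ and put $h=g^*_{\pi k,z}$. Then $hk\in\mathcal W$ and $\pi(hk)=z$, so $\tilde E(z)=h_*J(k)$. The space $J(k)$ is spanned by vectors $v\in C(\bar k)$ with $\bar k\in\mathcal V$ and $\pi\bar k=\pi k$. Take such a $v$, with sequences $k'_n,k''_n\to\bar k$ as in \eqref{eq:cone}, and put $h_n=g^*_{\pi k'_n,z}$. Then $h_n\to h$.

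For large $n$ the cliques $h_nk'_n$ and $h_nk''_n$ lie in $\mathcal W\cap\K^\circ$ by \eqref{eq:inW}, and they have the same second entry. The first entry of $h_nk'_n$ lies in $Z$, because $\pi(h_nk'_n)=z$. Applying \eqref{eq:wall} twice, we find that the first entry of $h_nk''_n$ lies in $Z$. So $z_n=\pi(h_nk''_n)$ belongs to $\hat Z$. With $P$ the submersion of the chart $\Omega_0$, \eqref{eq:transport} gives
\[
\frac{P(z_n)-P(z)}{\epsilon_n}\to DP\,h_*v .
\]
Since $\hat Z$ contains the whole plaque through $z_n$, the vector $h_*v$ is tangent to $\hat Z$ at $z$. The same applies to $-v$.

By Lemma \ref{lem:bony}, $\hat Z$ is a union of plaques of $\tilde\F$ near $\tilde\pi k^*$. The new triple is therefore admissible, and $r\le\dim\tilde\F\le\dim\F$. This proves $(\ast)$.

\medskip\noindent{\bf Step 6: the two points are twins.}
Fix $y\in M$ and let $\K^y=\{k\in\K:k_2=y\}$. By $(\ast)$ and compactness, $\pi(\K^y)$ is contained in finitely many plaques, each of finite $\dist_\F$-diameter. So there is a constant $L$ such that any two points of $\pi(\K^y)$ on the same leaf satisfy $\dist_\F\le L$.

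Let $k,k'\in\K^y$ have images on the same leaf and let $g$ be any control. By Lemma \ref{lem:steer}(iii) there is a control $h$ with $hgy=y$ and $\|Dh^{-1}\|_\infty\le C$, where $C$ does not depend on $g$. Then $hgk$ and $hgk'$ belong to $\K^y$, and their images are on the same leaf. Hence
\[
\dist_\F(g\pi k,g\pi k')\le CL ,
\]
and $(\pi k,\pi k')\in R_\F$.

By Lemmas \ref{lem:bounded} and \ref{lem:quotient}, the classes of $R_\F$ are the fibres of a factor map on $\hat M$. They lie in leaves, so their dimension is at most $\dim\F<m$. By the minimality of $m$ they are finite. Thus $\pi(\K^y)$ is finite for every $y$. The invariant set $\{(k_2,k_1):k\in\K\}$ therefore has finite fibres over the first factor. So for $k\in\K$ the points $k_1$ and $k_2$ are distinct twins in one fibre of $q$.

Let $M'$ be the quotient of $M$ by the relation of being twins in the same fibre of $q$. By Lemmas \ref{lem:twins} and \ref{lem:quotient}, $M\to M'$ is a covering factor map of some degree $s\ge2$. Since $M_*$ is reduced, twins in $M$ have the same image in $M_*$. So $M'$ is a finite cover of $M_*$. The map $q$ induces a factor map $q':M'\to B$ with fibres of dimension $m$, and $N(q')=N/s$ by Lemma \ref{lem:cliques}. This contradicts the minimality of $N$.
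\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For any stable SDE let $s(x,y)$ be the probability that $x$ and $y$ synchronize. By Lemma \ref{lem:local} it is continuous, so $\{s=1\}$ is a closed equivalence relation. If $s(x,y)=1$ then $s(\varphi_tx,\varphi_ty)=1$ almost surely, by the Markov property. The support theorem shows that the relation is invariant.

Suppose that $M_{i-1}$ has been constructed and is not a point. Let $p_i$ be its quotient by twins, with image $M'_{i-1}$. Let $q_i$ be the quotient of $M'_{i-1}$ by $\{s=1\}$, with image $M_i$. By Lemmas \ref{lem:twins} and \ref{lem:quotient}, $p_i$ is a finite covering and $q_i$ is a synchronizing bundle. The fibres of $q_i$ are connected by Lemma \ref{lem:cliques}, and they are not points by Proposition \ref{prop:key}. So $\dim M_i<\dim M_{i-1}$ and the construction ends at a point. It involves no choices.

The first formula in \eqref{eq:count} follows from Lemma \ref{lem:cliques}. The second holds because the Euler characteristic is multiplicative for fibre bundles of closed manifolds.
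\end{proof}

\section{Conclusions and further work}

We have shown that the sinks of a stable SDE on a closed manifold are all accounted for by finite coverings in a canonical tower of quotients, and that every tower occurs. Three cases remain outside our argument. When $\lambda=0$ we lose Lemma \ref{lem:local}. On a non-compact manifold we lose the compactness of the set of cliques. For random compositions of finitely many diffeomorphisms we lose the smooth families \eqref{eq:steer}. It would be interesting to know whether the number of sinks still divides the Euler characteristic in this last case, when the action is minimal and the exponents are negative.

\appendix

\section{Local stability and the statistical equilibrium}
\label{app:stability}

The results of this appendix are standard (compare \cite{LeJan,Bax,Newman}). We prove them in the form in which we use them.

A stationary measure exists by compactness. It solves ${\cal L}^*\nu=0$, so by (H1) and H\"ormander's theorem \cite{Hormander} it has a smooth density. By (H2) it has full support, so the density is positive on a dense open set. Two such measures cannot be mutually singular. Hence there is only one ergodic stationary measure, and $\nu$ is unique.

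\begin{proof}[Proof of Lemma \ref{lem:local}]
For every $T$ the random variable
\[
\Lambda=\sup_{t\le T}\ \sup_{x\in M}\ \max\big(\|D\varphi_t(x)\|,\|D\varphi_t(x)^{-1}\|\big)
\]
has moments of all orders \cite[Section 4.6]{Kunita}. Put $\ell_t(x)=\E\log\|D\varphi_t(x)\|$ and let $P_t$ be the transition semigroup. Then $\ell_t$ is continuous and $\ell_{t+s}\le\ell_t+P_t\ell_s$. In particular
\begin{equation}\label{eq:inf}
\lambda=\inf_{s>0}\frac1s\int\ell_s\,\ed\nu .
\end{equation}
Choose $s$ with $\int\ell_s\,\ed\nu<0$. Cutting $[0,(n+1)s]$ at the times $u+is$ and averaging over $u\in[0,s]$ gives
\[
\ell_{(n+1)s}\le C+\frac1s\int_0^{ns}P_t\ell_s\,\ed t .
\]
Since $\nu$ is unique, the time averages of $P_t\ell_s$ converge uniformly to $\int\ell_s\,\ed\nu$. So we can fix $T$ with
\begin{equation}\label{eq:uniform}
\sup_x\ell_T(x)\le-2 .
\end{equation}

Put $a(x)=\sup_{y\in B(x,r)}\log\|D\varphi_T(y)\|$, so that $|a|\le\log\Lambda$. By dominated convergence we can fix $r>0$ with $\E\,a(x)\le-1$ for all $x$. For small $\beta\in(0,1)$ we then have
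\[
\E\,e^{\beta a(x)}\le1-\beta+\beta^2\,\E[\Lambda\log^2\Lambda]=:\rho<1 .
\]
Let $a_n$ and $\Lambda_n$ be the corresponding variables for the flow over $[nT,(n+1)T]$, with $a_n$ evaluated at $\varphi_{nT}x$. Put $r_n=\delta\exp(a_0+\dots+a_{n-1})$. By independence of increments,
\[
\E\sum_{n\ge0}(\Lambda_nr_n)^\beta\le\frac{\delta^\beta\,\E\Lambda^\beta}{1-\rho}.
\]
For small $\delta$ the sum is less than $\min(r,\epsilon/2)^\beta$ with probability at least $1-\epsilon$. On this event $r_n\le r$ for all $n$, and by induction $\varphi_{nT}B(x,\delta)\subseteq B(\varphi_{nT}x,r_n)$. So $\diam\varphi_tB(x,\delta)\le2\Lambda_nr_n$ for $t\in[nT,(n+1)T]$. This is at most $\epsilon$ and tends to $0$.
\end{proof}

Le Jan's statistical equilibrium $\mu$ is a random probability measure whose law is the limit of the laws of $\mu_t=(\varphi_t)_*\nu$. Let us check that its support has exactly $N=N(M)$ points almost surely. Among any $N+1$ points two synchronize almost surely, so among $N+1$ independent samples from $\mu$ two coincide. Hence the support has at most $N$ points.

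Conversely, apply Lemma \ref{lem:local} to the points of a clique of size $N$, and recall that $\nu$ has full support. For each $\epsilon>0$ we find $c>0$ such that, for every $t$, with probability at least $1-\epsilon$ the measure $\mu_t^{\otimes N}$ gives mass at least $c$ to the tuples whose mutual distances are all at least $\delta_0/2$. This is a closed condition on $\mu_t$, so it passes to $\mu$.

\section{Construction of SDEs from towers}
\label{app:converse}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Working up the tower from the point, we construct vector fields $V_0,\dots,V_d$ that descend to every lower level, and a function $f$, with the following properties. The fields $V_1,\dots,V_d$ span each tangent space. The zeros of $V_0$ are hyperbolic, and $V_0f<0$ away from them. The number of attracting zeros is the product of the degrees of the coverings passed so far.

At a covering we lift everything. Consider a bundle $q:M\to B$ with connected fibre $F$. Choose a Morse function on $F$ with exactly one local minimum. Trivialize $q$ over disjoint neighbourhoods of the zeros of $V_0^B$. Choose a horizontal distribution and a function $h$ on $M$ which, over smaller neighbourhoods, are the product distribution and the chosen Morse function. Put
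\[
V_0=H-\nabla^vh ,
\]
where $H$ is the horizontal lift of $V_0^B$ and $\nabla^v$ is the gradient along the fibres. The zeros of $V_0$ are the critical points of the Morse function in the fibres over the zeros of $V_0^B$. They are hyperbolic. The attracting ones are the minima over the attracting zeros of $V_0^B$. Since $Hh$ vanishes over a neighbourhood of the zeros of $V_0^B$,
\[
V_0(f^B\circ q+\eta h)=(V_0^Bf^B)\circ q+\eta\,Hh-\eta\,|\nabla^vh|^2
\]
is negative away from the zeros of $V_0$ when $\eta>0$ is small. For the noise we take the horizontal lifts of the old fields together with enough vertical fields. The latter descend to zero. This completes the construction.

Consider the elliptic SDE with fields $V_0,\epsilon V_1,\dots,\epsilon V_d$ and stationary measure $\nu_\epsilon$. We use the following result of Freidlin and Wentzell \cite[Chapter 6, Section 4]{FW}. If a vector field on a closed manifold has only hyperbolic zeros and a strict Lyapunov function, then the stationary measures of its small elliptic perturbations concentrate on the attracting zeros as the noise tends to zero. Choose $T$ so that $\|D\exp(TV_0)\|<1$ at the attracting zeros. As $\epsilon\to0$ the function $\ell_T$ converges uniformly to $\log\|D\exp(TV_0)\|$. Hence $\int\ell_T\,\ed\nu_\epsilon<0$ for small $\epsilon$, and the SDE is stable by \eqref{eq:inf}.

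All maps of the tower are factor maps, so $N(M)\ge D$ by Lemma \ref{lem:cliques}. Conversely, take any clique and a control regular at all its points. Every trajectory of $V_0$ tends to a zero, so the basins of the $D$ attracting zeros have open dense union. By changing the durations slightly we can send every point of the clique into this union. No two points can land in the same basin, since the flow of $V_0$ would bring them together. Hence $N(M)\le D$.

The last statement of the theorem follows by combining this with Theorem \ref{th:main}.
\end{proof}

Finally we construct Example \ref{ex:torus}. Apply Theorem \ref{th:converse} to the tower $\mathbb T^2\to S^1\to S^1\to\{\mathrm{point}\}$ whose middle map is a double covering. Let $\delta_0$ be the constant of Section \ref{sec:apart} for the resulting SDE. Add one more noise, whose vector field $V$ is nonzero, is tangent to the fibres of $\mathbb T^2\to S^1$ and has support of diameter less than $\delta_0$. If $V$ is small, the new SDE is stable by \eqref{eq:uniform} and \eqref{eq:inf}.

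The maps of the tower are still factor maps, and points which are apart for the new SDE are apart for the old one. So there are still two sinks. A nontrivial covering factor map would have degree two by Lemma \ref{lem:cliques}. Its deck involution would preserve $V$ while moving every point by at least $\delta_0$, which is impossible.

\begin{thebibliography}{99}

\bibitem{Antonov} V.~A. Antonov. Modeling of processes of cyclic evolution type. Synchronization by a random signal. \emph{Vestnik Leningrad. Univ. Mat. Mekh. Astronom.}, (2):67--76, 1984.

\bibitem{AB} J.~Armstrong and D.~Brigo. Coordinate-free stochastic differential equations as jets. arXiv:1602.03931. Updated version in \emph{Proc. R. Soc. A}, 474:20170559, 2018.

\bibitem{BM} P.~G. Barrientos and D.~Malicet. Limit theorems for random matrix products with a simple top Lyapunov exponent. arXiv:2610.12678, 2026.

\bibitem{Bax} P.~H. Baxendale. Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms. In \emph{Spatial Stochastic Processes}, Progr. Probab. 19, pages 189--218. Birkh\"auser, 1991.

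\bibitem{Bony} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier}, 19:277--304, 1969.

\bibitem{Bourbaki} N.~Bourbaki. \emph{Vari\'et\'es diff\'erentielles et analytiques. Fascicule de r\'esultats}. Hermann, 1967.

\bibitem{CGS} M.~Cranston, B.~Gess and M.~Scheutzow. Weak synchronization for isotropic flows. arXiv:1510.09096, 2015.

\bibitem{CKK} K.~Culik, J.~Karhum\"aki and J.~Kari. A note on synchronized automata and road coloring problem. \emph{Internat. J. Found. Comput. Sci.}, 13:459--471, 2002.

\bibitem{DLJ} R.~W.~R. Darling and Y.~Le Jan. The statistical equilibrium of an isotropic stochastic flow with negative Lyapounov exponents is trivial. \emph{S\'eminaire de Probabilit\'es}, 22:175--185, 1988.

\bibitem{EGS} R.~Ellis, S.~Glasner and L.~Shapiro. Proximal-isometric (PI) flows. \emph{Adv. Math.}, 17:213--260, 1975.

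\bibitem{ER} K.~D. Elworthy and S.~Rosenberg. Homotopy and homology vanishing theorems and the stability of stochastic flows. \emph{Geom. Funct. Anal.}, 6:51--78, 1996.

\bibitem{ES} M.~Engel and A.~Shalova. Random quadratic form on a sphere: synchronization by common noise. arXiv:2603.06187, 2026.

\bibitem{FGS} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise. \emph{Probab. Theory Related Fields}, 168:511--556, 2017.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, third edition, 2012.

\bibitem{Hormander} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{KN} V.~A. Kleptsyn and M.~B. Nalskii. Contraction of orbits in random dynamical systems on the circle. \emph{Funct. Anal. Appl.}, 38:267--282, 2004.

\bibitem{Krener} A.~J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control}, 12:43--52, 1974.

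\bibitem{Kunita} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LeJan} Y.~Le Jan. \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 23:111--120, 1987.

\bibitem{Malicet} D.~Malicet. Random walks on $\mathrm{Homeo}(S^1)$. \emph{Comm. Math. Phys.}, 356:1083--1116, 2017.

\bibitem{Newman} J.~Newman. Necessary and sufficient conditions for stable synchronization in random dynamical systems. \emph{Ergodic Theory Dynam. Systems}, 38:1857--1875, 2018.

\bibitem{RSS} D.~Repov\v s, A.~B. Skopenkov and E.~V. \v S\v cepin. $C^1$-homogeneous compacta in $\R^n$ are $C^1$-submanifolds of $\R^n$. \emph{Proc. Amer. Math. Soc.}, 124:1219--1226, 1996.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume III, pages 333--359, 1972.

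\end{thebibliography}

\end{document}
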